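\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis S($n$)}
\numberwithin{equation}{section}

\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Repeated values of the zeta-function]{The number of repeated values of the Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26, 30D35.}

\begin{abstract}
We count the nonzero complex numbers that $\z(\frac12+it)$ assumes more than once for $0<t\le T$. We prove unconditionally that their number has order $(T\log T)^2$ and is at most $(\frac12+o(1))N(T)^2$, where $N(T)$ is the number of zeros up to height $T$. Under a spacing condition implied by the pair correlation conjecture, we show that their number is asymptotic to $\frac12N(T)^2$ and that almost all of them are assumed exactly twice. The last statement is a density form of a conjecture of Banks and Kang. Conversely, the asymptotic formula implies that almost all zeros of $\z(s)$ are simple and on the critical line.
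\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ denote a nontrivial zero of the Riemann zeta-function, and let $N(T)\sim\frac{T}{2\pi}\log T$ be the number of zeros with $0<\gamma\le T$. As $t$ increases, $\z(\frac12+it)$ traces a plane curve that returns to the origin at each zero on the critical line. The curve also meets itself away from the origin. For $a\ne0$ put
\[
r_T(a)=|\{0<t\le T:\z(\tfrac12+it)=a\}|,
\]
and call $a$ a \emph{repeated value} if $r_T(a)\ge2$. We study
\[
V(T)=\sum_{\substack{a\neq0\\ r_T(a)\ge2}}1
\qquad\text{and}\qquad
D(T)=\sum_{a\ne0}\binom{r_T(a)}{2}.
\]
Thus $D(T)$ counts the pairs $0<t<t'\le T$ with $\z(\frac12+it)=\z(\frac12+it')\ne0$. We call such a pair a \emph{crossing}.

Selberg \cite{S:1992} conjectured that $r_T(a)$ is bounded for each fixed $a\neq0$. Banks and Kang \cite{BK} made the sharper conjecture that $\z(\frac12+it)=a$ never has more than two real solutions. What is known for an individual $a$ is far weaker. Lester \cite{Le} proved that $r_T(a)\le(\frac12+o(1))N(T)$, and that $r_T(a)=o(N(T))$ under a hypothesis on the spacing of the zeros.

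As for the set of all repeated values, it follows from the work of Banks and Kang that infinitely many values are assumed at least twice on the critical line. Banks, Castillo-Garate, Fontana and Morpurgo \cite{BCFM} proved that there are only countably many, and their argument shows that $D(T)$ is finite for every $T$. To our knowledge, no estimate for the rate of growth of $V(T)$ or $D(T)$ has been given.

We determine the order of magnitude of both functions unconditionally. Under a spacing hypothesis we obtain an asymptotic formula, find the limiting distribution of the moduli of the repeated values, and show that almost all of these values have $r_T(a)=2$. We also show that an unconditional proof of the asymptotic formula would prove that almost all zeros are simple. None of our results assumes the Riemann hypothesis. We do not prove the conjectures of Selberg or of Banks and Kang themselves.

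\section{Main Results}

Our first theorem is unconditional.

\begin{thm}\label{order}
There is an absolute constant $c>0$ such that for all large $T$
\[
c\,N(T)^2\le V(T)\le D(T)\le\tfrac12N(T)^2+O(T^2\log T).
\]
\end{thm}

To go further, list the positive ordinates of the zeros, with multiplicity, as $\gamma_1\le\gamma_2\le\cdots$. For an integer $n\ge0$ consider the following condition.

\begin{hyp}
We have
\[
\lim_{\e\to0^+}\limsup_{T\to\infty}\frac1{N(T)}
\Big|\Big\{i\ne j:\ \gamma_i,\gamma_j\le T,\ \Big|\frac{(\gamma_i-\gamma_j)\log T}{2\pi}-n\Big|<\e\Big\}\Big|=0.
\]
\end{hyp}

The conditions with $n\ge1$ make up Hypothesis S of \cite{Le}, where they are stated on dyadic ranges. The condition S($0$) is of the kind used by Bombieri and Hejhal \cite{BH}. All of them follow from Montgomery's pair correlation conjecture \cite{Mo}, which asserts that the normalized differences with $i\ne j$ have the density $1-(\sin\pi u/\pi u)^2$.

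\begin{thm}\label{triple}
Assume {\rm S($n$)} for every $n\ge1$. Then
\[
\sum_{\substack{a\ne0\\ r_T(a)\ge3}}r_T(a)^2=o(N(T)^2).
\]
\end{thm}

Write $\Psi=\frac12\log\log T$, and let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{asymp}
Assume {\rm S($n$)} for every $n\ge0$. Then
\[
V(T)\sim D(T)\sim\tfrac12N(T)^2\sim\frac{T^2\log^2T}{8\pi^2},
\]
and all but $o(N(T)^2)$ crossings are transversal. Moreover, for fixed $\alpha\in\R$,
\[
\lim_{T\to\infty}\frac{|\{a\neq 0: r_T(a)\ge2,\ \log|a|>\alpha\sqrt\Psi\}|}{V(T)}=(1-\Phi(\alpha))^2.
\]
\end{thm}

Under these hypotheses, then, any fixed disc centered at the origin contains three quarters of the repeated values in the limit. Our last theorem is a partial converse.

\begin{thm}\label{converse}
Suppose that $D(T)\sim\frac12N(T)^2$. Then all but $o(N(T))$ of the zeros with $0<\gamma\le T$ are simple and lie on the critical line.
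\end{thm}

We record two consequences.

\begin{cor}\label{mult}
For large $T$ and uniformly in $k\ge2$, the proportion of the repeated values that satisfy $r_T(a)\ge k$ is $O(k^{-2})$. If {\rm S($n$)} holds for every $n\ge1$, then the proportion with $r_T(a)=2$ tends to one.
\end{cor}

\begin{cor}\label{regions}
The arc $\{\z(\frac12+it):0\le t\le T\}$ divides the plane into $\asymp(T\log T)^2$ regions. If {\rm S($n$)} holds for every $n\ge0$, then the number of regions is asymptotic to $\frac12N(T)^2$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{mult}]
At most $D(T)/\binom k2$ values have $r_T(a)\ge k$, and $D(T)\ll V(T)$ by Theorem \ref{order}. The second assertion follows from Theorem \ref{triple} and the lower bound in Theorem \ref{order}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regions}]
The arc is a connected plane graph, obtained from $[0,T]$ by identifying finitely many points. By Euler's formula the number of regions is $1+\sum(m-1)$, where the sum is over the multiple points and $m$ is the number of preimages. Allowing for the origin and for $t=0$, this lies between $V(T)$ and $D(T)+N(T)+2$. Now apply Theorems \ref{order} and \ref{asymp}.
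\end{proof}

The proofs of the theorems start from the fact that the functional equation determines $\arg\z(\frac12+it)$ modulo $\pi$. This fact has been applied to the same curve in \cite{KS}, \cite{BCFM} and \cite{Le}. It turns crossings into real zeros of differences of two copies of Hardy's function. In Section \ref{sec:count} we count the complex zeros of these differences. By Selberg's central limit theorem one copy is usually much larger than the other, and the difference then inherits the zeros of the larger copy. This principle is due to Bombieri and Hejhal \cite{BH}. In Section \ref{sec:compare} we show that the inherited zeros make up almost all of the complex zeros. In Section \ref{sec:proofs} we decide when they are real and when they give distinct values.

\section{Preliminary Lemmas}

Let $\theta(t)$ be the Riemann--Siegel theta function and let $Z(t)=e^{i\theta(t)}\z(\frac12+it)$ be Hardy's function, which is real for real $t$. Both are holomorphic off the rays $\pm i[\frac12,\infty)$. Define $S(t)$ by $N(t)=\theta(t)/\pi+1+S(t)$. Throughout, $T$ is large and
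\[
L=\log T,\qquad X=\theta(T)/\pi=N(T)+O(L).
\]

By Stirling's formula, in $|\arg t|\le1$ we have $\theta(t)\sim\frac t2\log|t|$, $\theta'(t)\sim\frac12\log|t|$ and $\theta''(t)\sim1/(2t)$. In particular $\Re\theta'>0$ on the convex part of this sector where $\Re t$ is large, so $\theta$ is univalent there. Hence $\theta/\pi$ has a holomorphic inverse $g$ on a region $\Sigma=\{\Re z\ge x_0,\ |\arg z|\le\frac12\}$, and
\begin{equation}\label{g}
g'(z)\sim\frac{2\pi}{\log|z|},\qquad g''(z)\sim-\frac{2\pi}{z\log^2|z|}\qquad(z\to\infty,\ z\in\Sigma).
\end{equation}
For real $x$ with $X/(2L)\le x\le 2X$ we have, more precisely,
\begin{equation}\label{scale}
g'(x)=\frac{2\pi}{L}\Big(1+O\Big(\frac{\log L}{L}\Big)\Big).
\end{equation}
Put
\[
f(z)=Z(g(z))=e^{i\pi z}\z(\tfrac12+ig(z)).
\]
This function is real on the real axis. If $\Im z\le0$ then $\Re(\frac12+ig(z))\ge\frac12$. So by reflection
\begin{equation}\label{growth}
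f(z)\ll|z|e^{\pi|\Im z|}\qquad(z\in\Sigma).
\end{equation}

For a zero $\rho$ with $\gamma>0$ write $x_\rho=\theta(\gamma)/\pi$ and $\omega_\rho=\theta(\gamma-i(\beta-\frac12))/\pi$. The zeros of $f$ are the points $\omega_\rho\in\Sigma$, with the same multiplicities. For large $\gamma$, the point $\omega_\rho$ is real exactly when $\beta=\frac12$, and
\begin{equation}\label{omega}
\Re\omega_\rho=x_\rho+O(1/\gamma),\qquad \Im\omega_\rho\ll|\beta-\tfrac12|\log\gamma.
\end{equation}
Zeros off the critical line occur in pairs with equal ordinates, and $Z(0)<0$. Therefore
\begin{equation}\label{sign}
\operatorname{sgn}f(x)=-(-1)^{N(g(x))}\qquad\text{if $x$ is not one of the $x_\rho$.}
\end{equation}

We quote the following results, all of which are unconditional.

\begin{lem}\label{known}
{\rm(a)} For $t$ uniform in $[0,T]$, the distribution function of $\Psi^{-1/2}\log|\z(\frac12+it)|$ tends to $\Phi$. Also, there is a constant $0<\kappa<1$ such that $P(t)=\sum_{p\le T^\kappa}p^{-1/2}\cos(t\log p)$ satisfies
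\[
\int_0^T\big|\log|\z(\tfrac12+it)|-P(t)\big|^2dt\ll T.
\]

{\rm(b)} For $\frac12\le\sigma\le1$,
\[
\int_{\sqrt T}^T\big|\log|\z(\sigma+it)|-\log|\z(\tfrac12+it)|\big|\,dt\ll(\sigma-\tfrac12)TL.
\]

{\rm(c)} We have $\sum_{0<\gamma\le T}|\beta-\frac12|\ll T$, and $\gg N(T)$ of the zeros with $0<\gamma\le T$ lie on the critical line.

{\rm(d)} For a fixed integer $m\ge1$ and $0<h<1$, with $\Lambda=\log(2+hL)$,
\[
\int_0^T(S(t+h)-S(t))^{2m}dt=\frac{(2m)!}{m!\,(2\pi^2)^m}\,T\Lambda^m+O_m(T\Lambda^{m-1/2}).
\]
\end{lem}

\begin{proof}
Part (a) is due to Selberg; see \cite{S:1992} and \cite{Ts:1984}. Part (b) follows by summing Proposition 1 of \cite{RS}. Part (c) is also due to Selberg; see Chapters IX and X of \cite{Ti}. Part (d) is due to Fujii \cite{Fu}; see also \cite{Ts:1986}.
\end{proof}

We also need the minimum modulus theorem \cite[Chapter I, Theorem 11]{Lev}.

\begin{lem}\label{cartan}
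Let $G$ be holomorphic on $|z|\le2eR'$, with $G(0)=1$ and $|G|\le e^A$, and let $0<\eta\le1$. Then $\log|G(z)|\ge-(2+\log\frac{3e}{2\eta})A$ for $|z|\le R'$, outside a family of discs whose radii sum to at most $4\eta R'$.
\end{lem}

\begin{lem}\label{sparse}
A subset of $[0,X]$ that is covered by $M$ unit intervals contains $O(\sqrt{MX}+X/L)$ of the points $x_\rho$, counted with multiplicity.
\end{lem}

\begin{proof}
There are $O(X/L)$ zeros with $x_\rho\le X/L+1$. For $X/L\le n\le X$ let $\nu_n$ be the number with $n\le x_\rho<n+1$. By \eqref{scale}, if $h=6\pi/L$ and $g(n-1)\le t<g(n)$, then
\[
\nu_n\le N(t+h)-N(t)=S(t+h)-S(t)+O(1).
\]
Lemma \ref{known}(d) now gives $\sum\nu_n^2\ll X$, and the result follows from Cauchy's inequality.
\end{proof}

Call a real number $y$ \emph{free} if no $x_\rho$ lies in $(y-\frac12,y+\frac12]$. The next lemma finds free points, with either sign of $f$ prescribed, in every translate of $\Z$. It takes the place of a spacing hypothesis in our unconditional results.

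\begin{lem}\label{signs}
For every $\eta>0$ there is an integer $B$ such that, for large $T$, all but $\eta X$ of the integers $n\in[X/L,X-1]$ have the following property. For every real $\phi$, the interval $[n,n+B]$ contains free points $\phi+j$ and $\phi+j'$, with $j,j'\in\Z$, such that
\[
(-1)^jf(\phi+j)>0>(-1)^{j'}f(\phi+j').
\]
\end{lem}

\begin{proof}
Let $h=2\pi H/L$ and $\Delta(t)=S(t+h)-S(t)$. By Lemma \ref{known}(d) and the method of moments, $\pi|\Delta(t)|/\sqrt{\log H}$ tends in distribution to the modulus of a standard normal variable as $T\to\infty$ and then $H\to\infty$. We may therefore fix an integer $H$ such that, for large $T$, the set of $t\le T$ with $|\Delta(t)|<10$ has measure at most $\eta T/20$.

Next fix a large integer $M$. The set of $t\le T$ for which at least half of the numbers $|\Delta(t+ih)|$, $0\le i<M$, are less than $10$ has measure at most $\eta T/10+O(1)$. The set on which $S(t+Mh)-S(t)\ge3M$ has measure $\ll TM^{-2}\log(MH)$, which is at most $\eta T/10$ if $M$ is large enough. If $t$ lies in neither set, then $\Delta(t+ih)\le-4$ for some $i<M$, since otherwise these numbers would sum to at least $5M-2M$. By \eqref{scale}, the interval $[g(n),g(n+1)]$ contains such a $t$ for all but $\eta X$ values of $n$.

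Fix such an $n$. Put $B=2MH+1$ and $E(x)=S(g(x))=N(g(x))-x-1$. There are $u<v$ in $[n,n+B]$ with $E(v)\le E(u)-4$. Choose $u'\in[u,u+1)$ and $v'\in(v-1,v]$ in $\phi+\frac12+\Z$. Since $E(x)+x$ is nondecreasing, we have $u'<v'$ and $E(v')\le E(u')-2$.

The increments of the sequence $E(u'),E(u'+1),\dots,E(v')$ are integers not less than $-1$. An increment equals $-1$ exactly when the midpoint of the step is free. So there is a step from $E(u')$ to $E(u')-1$ and a step from $E(u')-1$ to $E(u')-2$, and their midpoints $\phi+j$ and $\phi+j'$ are free. The integers $N(g(\phi+j))-j$ and $N(g(\phi+j'))-j'$ differ by one. By \eqref{sign}, the numbers $(-1)^jf(\phi+j)$ and $(-1)^{j'}f(\phi+j')$ have opposite signs.
\end{proof}

Call $y$ \emph{$\e$-clear} if $|y-x_\rho|\ge\e$ for every $\rho$, and set
\[
\delta(\e)=\limsup_{T\to\infty}\ \sup_{\phi\in\R}\ \frac1X\,|\{y\in(\phi+\Z)\cap[X/L,X-1]: y\text{ is not $\e$-clear}\}|.
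\]
The following is a uniform version of Lemma 5.1 of Lester \cite{Le}.

\begin{lem}\label{clear}
Assume {\rm S($n$)} for every $n\ge1$. Then $\delta(\e)\to0$ as $\e\to0^+$.
\end{lem}

\begin{proof}
Let $\e<\frac12$ and fix an integer $M$. All but $X/M+1$ of the points $y$ being counted are followed by another such point $y+n$ with $1\le n\le M$. Choose zeros $\rho,\rho'$ with $|x_\rho-y|<\e$ and $|x_{\rho'}-y-n|<\e$. By \eqref{scale} we have $|(\gamma'-\gamma)L/2\pi-n|<3\e$ for large $T$. Different points $y$ give different zeros $\rho$. The hypotheses S($1$), \dots, S($M$) therefore give $\limsup_{\e\to0^+}\delta(\e)\le1/M$, and $M$ is arbitrary.
\end{proof}

\section{Counting Complex Crossings}\label{sec:count}

If $(t,t')$ is a crossing, then $Z(t')/Z(t)=e^{i(\theta(t')-\theta(t))}$ is real. Hence $\theta(t')-\theta(t)=k\pi$ for an integer $k$, and $Z(t)=(-1)^kZ(t')$. For $k\in\Z$ define
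\[
F_k(z)=f(z)-(-1)^kf(z+k).
\]
For large $x$ and $k\ge1$, the pair $(g(x),g(x+k))$ is a crossing if and only if $F_k(x)=0$ and $f(x)\ne0$. We identify this crossing with $\{x,x+k\}$.

Let $Y=L^3$. Let $\Omega$ be the multiset of pairs $\{z,z+k\}$ with
\[
k\ge1,\qquad F_k(z)=0,\qquad L^6\le\Re z\le X-k,\qquad|\Im z|\le Y,
\]
each counted with the multiplicity of $z$ as a zero of $F_k$.

\begin{prop}\label{count}
We have $|\Omega|\le\frac12X^2+O(T^2L)$, and all but $O(T^2L)$ crossings belong to $\Omega$.
\end{prop}

\begin{proof}
We first evaluate $F_k$ at $z=x-iY$, where $L^6-1\le x\le X+1$ and $1\le k\le2X$. Put $s=\frac12+ig(z)$ and $s'=\frac12+ig(z+k)$. By \eqref{g},
\[
\Re s'=\frac12+\int_0^Y\Re g'(x+k-iy)\,dy
\]
satisfies $L^2\ll\Re s'\ll Y/\log L$. Also
\[
\Re(s-s')=-\int_0^Y\!\!\int_0^k\Re g''(x+u-iy)\,du\,dy\gg\frac{Y}{XL^2}\gg\frac1T.
\]
The Dirichlet series for $\z$ gives
\begin{equation}\label{bottom}
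F_k(z)=e^{i\pi z}(\z(s)-\z(s'))=-e^{i\pi z}2^{-s'}\Big(1-2^{s'-s}+O\big((2/3)^{\Re s'}\big)\Big).
\end{equation}
The last factor has real part $\gg1/T$. In particular $|F_k(z)|\ge1$.

Now let $1\le k\le X-L^6$. Apply the argument principle to the rectangle $x_1\le\Re z\le x_2$, $|\Im z|\le Y$, where $x_1\in[L^6-1,L^6)$ and $x_2\in(X-k,X-k+1]$ are chosen so that no zero lies on the boundary. Since $F_k$ is real on the real axis, the number of zeros is $1/\pi$ times the change in $\arg F_k$ along the lower half of the boundary.

On the bottom side $\Im s'=O(T)$, so by \eqref{bottom} the change there is $\pi(x_2-x_1)+O(T)$. On each vertical half-side, the usual application of Jensen's formula (see \cite[\S9.4]{Ti}) bounds the change by a constant times
\[
1+\log\Big(\max_{|z-z_0|\le2Y}|F_k(z)|\Big/|F_k(z_0)|\Big),
\]
where $z_0$ is the lower corner. This is $O(L^3)$ by \eqref{growth}. So the rectangle contains at most $X-k+O(T)$ zeros. Summing over $k$ proves the first assertion.

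A crossing $(t,t')$ that is not in $\Omega$ has $t<g(L^6)\le L^6$. Those with $t'\le L^9$ number at most $D(L^9)$. For the others we have $L^9\le k\le2X$, and $t$ is a zero of
\[
G_k(t)=Z(t)-(-1)^kf(\theta(t)/\pi+k).
\]
This function is holomorphic on each disc $|t-u|\le(1+u)/4$ with $0\le u\le L^6$, and it is bounded there by $e^A$ for some $A\ll L^7$. Write the maximum of $|G_k|$ on $|t-u|\le(1+u)/32$ as $e^{A-d(u)}$.

Since $|G_k(g(L^6-iY))|=|F_k(L^6-iY)|\ge1$, we have $d(g(L^6))\le A$. Hadamard's three circles theorem, with radii $(1+u)/32$, $(1+u)/16$ and $(1+u)/8$, gives $d(u)\le2d(u')$ whenever $|u-u'|\le(1+u)/100$. Every $u\in[0,L^6]$ is reached from $g(L^6)$ in $O(\log L)$ such steps, so $d(u)\le L^{O(1)}$. Jensen's formula now shows that $G_k$ has at most $L^{O(1)}$ zeros in $[0,L^6]$.

Thus at most $XL^{O(1)}+D(L^9)$ crossings lie outside $\Omega$. In particular $D(T)\le D(L^9)+O(T^2L^2)$ for large $T$. Since $D$ is finite (see the proof of Theorem 2 in \cite{BCFM}), induction gives $D(T)\ll T^2L^2$. Hence $D(L^9)\ll T$, and the second assertion follows.
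\end{proof}

\section{Comparing the Zeta-Function at Two Heights}\label{sec:compare}

Set
\[
R=\lfloor\Psi^{1/8}\rfloor,\qquad K=R^3=o(\sqrt\Psi).
\]
A \emph{block} is an interval $J=[nR,(n+1)R)$, with $n\in\Z$, that is contained in $[X/L,X-X/L]$. There are $(1+o(1))X/R$ blocks. The \emph{core} of $J$ is $J^\circ=[nR+1,(n+1)R-1)$. Writing $c_J$ for the midpoint of $J$, we define its \emph{level} by
\[
\ell(J)=\log\max_{|z-c_J|\le20R}|f(z)|.
\]
A zero $\rho$ \emph{belongs} to $J$ if $x_\rho\in J^\circ$ and $|\Im\omega_\rho|\le R$. We call $J$ \emph{good} if
\begin{enumerate}
\item[(i)] there is a point $\xi\in J$ with $\log|f(\xi)|\ge\ell(J)-R^2$, and
\item[(ii)] at least $R-4R^{3/4}$ zeros belong to $J$, counted with multiplicity.
\end{enumerate}

\begin{lem}\label{levels}
All but $o(X/R)$ blocks are good. As $J$ runs over the blocks, the distribution function of $\ell(J)/\sqrt\Psi$ tends to $\Phi$.
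\end{lem}

\begin{proof}
Put $t_J=g(c_J)$ and $r=150R/L$. The intervals $|t-t_J|\le2r$ have bounded overlap. By the functional equation, Lemma \ref{known}(b) also holds for $0\le\sigma\le\frac12$, with $|\sigma-\frac12|$ on the right. The mean value theorem for Dirichlet polynomials gives $\int_0^T|P'(t)|\,dt\ll TL$. Combining these facts with Lemma \ref{known}(a), we find that
\begin{equation}\label{L1}
\sum_J\int_{|t-t_J|\le2r}\big|\log|\z(\sigma+it)|-P(t_J)\big|\,dt\ll RT
\end{equation}
uniformly for $|\sigma-\frac12|\le2r$.

The function $g$ maps the disc $|z-c_J|\le20R$ into the disc $|t-t_J|\le r$. Since $\log|\z|$ is subharmonic,
\[
\ell(J)-P(t_J)\le20\pi R+\frac1{\pi r^2}\int_{|\sigma-\frac12|\le2r}\int_{|t-t_J|\le2r}\big|\log|\z(\sigma+it)|-P(t_J)\big|\,dt\,d\sigma.
\]
By \eqref{L1} the right-hand sides sum to $O(X)$. Using \eqref{L1} once more with $\sigma=\frac12$, together with \eqref{scale}, we obtain
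\[
\sum_J\int_J\big(\ell(J)-\log|f(x)|\big)\,dx\ll RX.
\]
The integrand is nonnegative, so it exceeds $R^2$ only on a set of measure $O(X/R)$. Hence (i) fails for $O(X/R^2)$ blocks. The assertion about the distribution of the levels now follows from Lemma \ref{known}(a) and \eqref{scale}.

For (ii), let $h=2\pi(R-2R^{3/4})/L$. Suppose that $J^\circ$ contains fewer than $R-3R^{3/4}$ of the $x_\rho$. Then $S(t+h)-S(t)\le-R^{3/4}+o(1)$ whenever $\theta(t)/\pi$ lies in the initial segment of $J^\circ$ of length $R^{3/4}$. By Lemma \ref{known}(d) this happens for $O(XR^{-9/4}\log R)$ blocks. Finally, \eqref{omega} and Lemma \ref{known}(c) give
\begin{equation}\label{far}
|\{\rho:0<\gamma\le T,\ |\Im\omega_\rho|>R\}|\ll X/R.
\end{equation}
So only $O(XR^{-7/4})$ blocks contain more than $R^{3/4}$ of the corresponding points $x_\rho$.
\end{proof}

\begin{lem}\label{circle}
Let $J$ be good, let $\Re z_0\in J$ and $|\Im z_0|\le R$, and let $R^{-5}\le\e\le\frac14$. Then there is a radius $r\in[\e/2,\e]$ such that $\log|f(z)|>\ell(J)-K$ for $|z-z_0|=r$. If $f$ has no zero in $|z-z_0|\le\e$, then also $\log|f(z_0)|>\ell(J)-K$.
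\end{lem}

\begin{proof}
Apply Lemma \ref{cartan} to $f(\xi+z)/f(\xi)$, with $R'=2R$, $A=R^2$ and $\eta=\e/(40R)$. The diameters of the exceptional discs sum to at most $2\e/5$. So some circle about $z_0$ with radius in $[\e/2,\e]$ avoids them. On this circle $\log|f|\ge\ell(J)-O(R^2\log R)$. The last assertion follows from the minimum principle.
\end{proof}

Call a pair of blocks $(J,J')$ \emph{admissible} if both are good and $\ell(J)>\ell(J')+2K$. Since $K=o(\sqrt\Psi)$, Lemma \ref{levels} shows that there are $(\frac12+o(1))X^2/R^2$ admissible pairs.

A \emph{marking} of an admissible pair is a pair $(\rho,j)$, where $\rho$ belongs to $J$ and $j$ is an integer with $x_\rho+j\in(J')^\circ$. Here $\rho$ is counted with multiplicity. Every admissible pair has at least
\begin{equation}\label{markings}
(R-4R^{3/4})(R-2)=(1+o(1))R^2
\end{equation}
markings. An element of $\Omega$ has \emph{type} $(J,J')$ if one of its two members has real part in $J$ and the other has real part in $J'$.

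\begin{lem}\label{rouche}
Let $\mathcal M$ be a set of markings of an admissible pair $(J,J')$, and let $R^{-5}\le\e\le\frac14$. Then at least $|\mathcal M|$ elements of $\Omega$, counted with multiplicity, have the form $\{z,z+j\}$ with $|z-\omega_\rho|<\e$ for some $(\rho,j)\in\mathcal M$. They all have type $(J,J')$.
\end{lem}

\begin{proof}
Fix $j$. For each $(\rho,j)\in\mathcal M$ take the open disc about $\omega_\rho$ bounded by the circle of Lemma \ref{circle}, and let $U$ be the union of these discs. On the boundary of $U$ we have
\[
|f(z)|>e^{\ell(J)-K}>e^{\ell(J')}\ge|f(z+j)|.
\]
By Rouch\'e's theorem, $F_j$ and $f$ have equally many zeros in $U$. By \eqref{omega}, every $z\in U$ has $\Re z\in J$ and $\Re z+j\in J'$. Since $F_{-j}(z+j)=\pm F_j(z)$, each zero of $F_j$ in $U$ gives an element of $\Omega$, whatever the sign of $j$. Now sum over $j$.
\end{proof}

By \eqref{markings} and Lemma \ref{rouche}, at least $(\frac12+o(1))X^2$ elements of $\Omega$ have admissible type. Comparing this with Proposition \ref{count}, we conclude that
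\begin{equation}\label{most}
\text{all but $o(X^2)$ crossings have admissible type.}
\end{equation}

For the unconditional theorems we need zeros in blocks of high level and free points in blocks of low level.

\begin{lem}\label{supply}
For every $\eta>0$ there are $\alpha\in\R$ and $c>0$ such that the following hold for large $T$.

{\rm(a)} Any collection of at least $\eta X$ zeros with $0<\gamma\le T$ contains at least $cX$ zeros that belong to good blocks of level at least $(\alpha+1)\sqrt\Psi$ and whose points $x_\rho$ are at least $1$ apart.

{\rm(b)} For every real $\phi$ and each choice of sign, there is a set $\mathcal J_\pm(\phi)$ of at least $cX$ integers $j$ such that $\phi+j$ is free, lies in the core of a good block of level at most $\alpha\sqrt\Psi$, and satisfies $\pm(-1)^jf(\phi+j)>0$.
\end{lem}

\begin{proof}
Remove from $[0,X]$ the cores of the good blocks of level at least $(\alpha+1)\sqrt\Psi$. By Lemma \ref{levels}, what is left is covered by $(\Phi(\alpha+1)+o(1))X$ unit intervals. By Lemma \ref{sparse} we can fix $\alpha$ so that this set contains at most $\eta X/3$ of the $x_\rho$. In view of \eqref{far}, at least $\eta X/2$ zeros of the collection belong to blocks of the required kind. By Lemma \ref{sparse} again, their points $x_\rho$ meet $\gg\eta^2X$ of the intervals $[n,n+1)$. Choosing one zero from every second such interval proves (a).

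For (b), apply Lemma \ref{signs} with $\Phi(\alpha)/2$ in place of $\eta$. By Lemma \ref{levels}, there are $(\Phi(\alpha)+o(1))X$ integers $n$ for which $[n,n+B]$ lies in the core of a good block of level at most $\alpha\sqrt\Psi$. At least $\Phi(\alpha)X/3$ of these intervals contain free points of both signs, and a point lies in at most $B+1$ of the intervals.
\end{proof}

\section{The Proofs of the Theorems}\label{sec:proofs}

Let $a\neq0$, and let $t\in(0,T]$ be a solution of $\z(\frac12+it)=a$. If $\theta(t)/\pi$ lies in a block $J$, then $\log|a|\le\ell(J)$. Call the solution \emph{tight} if $\theta(t)/\pi$ lies in a block with $\ell(J)\le\log|a|+K$, and \emph{loose} otherwise. Let $u(a)$ and $v(a)$ be the numbers of tight and loose solutions, so that $u(a)+v(a)=r_T(a)$.

The blocks of two tight solutions have levels differing by at most $K$. So \eqref{most} gives
\begin{equation}\label{tight}
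\sum_{a\neq0}\binom{u(a)}2=o(X^2).
\end{equation}
Call a crossing \emph{mixed} if it consists of one tight and one loose solution. If a crossing $\{x,x'\}$ has admissible type $(J,J')$, with $x'\in J'$, then it is mixed provided that
\begin{equation}\label{mixed}
\log|f(x')|\ge\ell(J')-K.
\end{equation}
Indeed, $x'$ is then tight, while $\ell(J)>\ell(J')+2K\ge\log|a|+2K$.

\begin{proof}[Proof of Theorem \ref{order}]
The upper bound follows from Proposition \ref{count}.

For the lower bound we first construct $\gg X^2$ mixed crossings. By Lemma \ref{known}(c) we may apply Lemma \ref{supply} to the zeros on the critical line. Let $\rho$ be one of the zeros given by part (a), and let $J$ be its block. Then $f(x_\rho)=0$. By Lemma \ref{circle} there is a point $x_1\in(x_\rho,x_\rho+\frac14]$ with $\log|f(x_1)|>\ell(J)-K$.

Let $\pm$ be the sign of $f(x_1)$. Take any $j\in\mathcal J_\pm(x_\rho)$, and let $J'$ be the block containing $x_\rho+j$. The pair $(J,J')$ is admissible, so $F_j(x_1)$ has the sign of $f(x_1)$. On the other hand, $F_j(x_\rho)=-(-1)^jf(x_\rho+j)$ has the opposite sign. Hence $F_j(x)=0$ for some $x\in(x_\rho,x_1)$.

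Since $x_\rho+j$ is free, \eqref{omega} shows that $f$ has no zero within $\frac18$ of $x+j$. By Lemma \ref{circle}, the point $x'=x+j$ satisfies \eqref{mixed}. So $\{x,x+j\}$ is a mixed crossing. It determines $\rho$ and $j$, because $x$ is the member of higher level and the chosen $x_\rho$ are at least $1$ apart. Therefore
\[
\sum_au(a)v(a)\ge c^2X^2.
\]

It remains to pass from crossings to values. Here and below the sums are over repeated values. We have $\sum r_T(a)^2\le4D(T)\ll X^2$. By Cauchy's inequality and \eqref{tight},
\[
\sum_{u(a)\ge2}u(a)v(a)\le\Big(\sum_{u(a)\ge2}u(a)^2\Big)^{1/2}\Big(\sum_ar_T(a)^2\Big)^{1/2}=o(X^2).
\]
Consequently
\[
X^2\ll\sum_{u(a)=1}v(a)\le V(T)^{1/2}\Big(\sum_ar_T(a)^2\Big)^{1/2}\ll V(T)^{1/2}X,
\]
and so $V(T)\gg X^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triple}]
Fix $0<\e<\frac14$, and keep only the markings $(\rho,j)$ for which $x_\rho+j$ is $\e$-clear. For each $\rho$ this discards at most $(\delta(\e)+o(1))X$ values of $j$. By \eqref{markings}, at least $(\frac12-\delta(\e)+o(1))X^2$ markings remain.

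Apply Lemma \ref{rouche} to these markings with $\e/4$ in place of $\e$, and compare the result with Proposition \ref{count}. We find that all but at most $(\delta(\e)+o(1))X^2$ crossings have the form $\{x,x+j\}$, where $|x-\omega_\rho|<\e/4$ for one of the remaining markings $(\rho,j)$. For such a crossing, \eqref{omega} shows that $f$ has no zero within $\e/2$ of $x+j$. So \eqref{mixed} holds by Lemma \ref{circle}, and the crossing is mixed.

Letting $\e\to0$ and using Lemma \ref{clear}, we see that only $o(X^2)$ crossings are not mixed. That is,
\[
\sum_a\bigg(\binom{u(a)}2+\binom{v(a)}2\bigg)=o(X^2).
\]
If $r_T(a)\ge3$, then the larger of $u(a)$ and $v(a)$ is at least $\max(2,r_T(a)/2)$. The summand is then at least $r_T(a)^2/16$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Fix $0<\e<\frac14$. Call $\rho$ \emph{isolated} if $|x_{\rho'}-x_\rho|\ge\e$ for every other member $\rho'$ of the list of zeros, with multiplicity. An isolated zero is simple. It also lies on the critical line, since $1-\bar\rho$ has the same ordinate. By S($0$) and \eqref{scale}, at most $(\delta'(\e)+o(1))X$ of the zeros that belong to blocks fail to be isolated, where $\delta'(\e)\to0$ as $\e\to0$.

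Keep the markings $(\rho,j)$ for which $\rho$ is isolated and $x_\rho+j$ is $\e$-clear. At most $(\delta(\e)+\delta'(\e)+o(1))X^2$ markings are discarded. Let $(\rho,j)$ be a remaining marking of $(J,J')$. Lemma \ref{circle} gives a disc about $x_\rho$, of radius at most $\e/4$, on whose boundary $|f(z)|>|f(z+j)|$. This disc contains exactly one zero of $f$, and hence exactly one zero $x$ of $F_j$. This zero is simple, and it is real by symmetry. As in the previous proof, \eqref{mixed} holds at $x+j$. So $\{x,x+j\}$ is a crossing, and its value $a$ satisfies
\begin{equation}\label{size}
\ell(J')-K\le\log|a|\le\ell(J').
\end{equation}
Different markings give different crossings.

The curve is parametrized by $e^{-i\pi x}f(x)$. Its tangent vectors at $x$ and at $x+j$ are $e^{-i\pi x}$ times
\[
f'(x)-i\pi f(x)\qquad\text{and}\qquad(-1)^jf'(x+j)-i\pi f(x).
\]
These have the same nonzero imaginary part, and their real parts differ by $F_j'(x)\ne0$. So the crossing is transversal. Letting $\e\to0$, we obtain at least $(\frac12+o(1))X^2$ transversal crossings. With Theorem \ref{order} this proves that $D(T)\sim\frac12X^2$ and that almost all crossings are transversal.

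Now put $p=(1-\Phi(\alpha))^2$. By Lemma \ref{levels}, a proportion $p+o(1)$ of the admissible pairs have $\ell(J')>\alpha\sqrt\Psi+K$, and a proportion $1-p+o(1)$ have $\ell(J')\le\alpha\sqrt\Psi$. Use \eqref{markings} and \eqref{size}, and again let $\e\to0$. We find at least $(p+o(1))X^2/2$ crossings with $\log|a|>\alpha\sqrt\Psi$, and at least $(1-p+o(1))X^2/2$ with $\log|a|\le\alpha\sqrt\Psi$. Since $D(T)\sim\frac12X^2$, both bounds are asymptotic equalities.

Finally, by Theorem \ref{triple}, counting repeated values in place of crossings changes each of these counts by $o(X^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that, for some $\eta>0$ and arbitrarily large $T$, at least $\eta X$ zeros with $0<\gamma\le T$ are multiple or off the critical line. Apply Lemma \ref{supply} to these zeros. Let $\rho$ be one of the zeros given by part (a), let $J$ be its block, and write $\omega=\omega_\rho$ and $\mathcal J_\pm=\mathcal J_\pm(x_\rho)$.

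We claim that, for at least one choice of sign, every $F_j$ with $j\in\mathcal J_\pm$ has a nonreal or multiple zero within $\frac14$ of $\omega$. Granting this, at least $c^2X^2$ distinct elements of $\Omega$ are nonreal or multiple. Proposition \ref{count} then gives $D(T)\le(\frac12-c^2+o(1))X^2$ for these $T$, contrary to our assumption.

If $|\Im\omega|>R^{-5}$, the claim follows from Lemma \ref{rouche}, applied to a single marking with $\e=R^{-5}$. So suppose that $|\Im\omega|\le R^{-5}$. By Lemma \ref{circle} there is a disc $\Delta$, with center $\Re\omega$ and radius in $[\frac12R^{-4},R^{-4}]$, on whose boundary $\log|f|>\ell(J)-K$. This disc contains $\omega$. If the claim fails, there are $j_+\in\mathcal J_+$ and $j_-\in\mathcal J_-$ such that all zeros of $F_{j_+}$ and $F_{j_-}$ in $\Delta$ are real and simple.

Put $h_\pm(z)=(-1)^{j_\pm}f(z+j_\pm)$. The points $x_\rho+j_\pm$ are free. So by Lemma \ref{circle} the functions $\log|h_\pm|$ are harmonic, with oscillation at most $K$, on $|z-x_\rho|\le\frac14$. Hence $h_\pm'/h_\pm\ll K$ on $|z-x_\rho|\le\frac18$. Since $\pm h_\pm(x_\rho)>0$, it follows that $\arg(\pm h_\pm)=O(1/R)$ on the closure of $\Delta$. In particular $h_+-h_-$ does not vanish there, and
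\begin{equation}\label{ratio}
\Big|\frac{h_-}{h_+-h_-}\Big|\le1.
\end{equation}

Consider the function
\[
q=\frac{f-h_-}{h_+-h_-}.
\]
It is real on the real axis. We have $|q|>2$ on the boundary of $\Delta$, and $|q(\omega)|\le1$ by \eqref{ratio}. The solutions of $q=0$ and of $q=1$ are the zeros of $F_{j_-}$ and of $F_{j_+}$, so they are real and simple.

Let $U$ be the component of $\{z\in\Delta:|q(z)|<2\}$ that contains $\omega$. By the maximum principle $U$ is simply connected, and $q$ is a proper map of $U$ onto the disc of radius $2$, of some degree $d\ge1$. By the Riemann--Hurwitz formula, $q'$ has $d-1$ zeros in $U$. By \eqref{ratio} and Rouch\'e's theorem, $f$ has exactly $d$ zeros in $U$. Since $U$ contains real points, it is symmetric about the real axis. Being simply connected, it meets that axis in an interval.

This interval contains the $2d$ points of $U$ at which $q$ equals $0$ or $1$. By Rolle's theorem, $q$ takes equal values at no more than $d-1$ of the $2d-1$ pairs of consecutive points. For each of the other pairs, $f=h_-<0$ at one point and $f=h_+>0$ at the other. Thus $f$ has $d$ distinct real zeros in $U$, and so all of its zeros in $U$ are real and simple. This is impossible, because $\omega\in U$ is nonreal or multiple. The claim follows, and with it the theorem.
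\end{proof}

\end{document}
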